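\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\underline{s}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[Escaping exponential maps and the Koebe theorem]
{Classification of escaping exponential maps\\ via the Koebe one-quarter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the maps $e^z+\kappa$ whose singular value escapes on rays are classified by external address and potential. The main step is an a priori bound for the singular orbit, obtained from a single application of the Koebe one-quarter theorem. Existence and uniqueness then follow together from the zero count of F\"orster and Schleicher. The proof is self-contained and covers all exponentially bounded addresses, including the (pre-)periodic ones.
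\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives an elementary proof of a known result: the classification of exponential maps whose singular value escapes on rays, stated as Theorem~1.1 in \cite{B}.

\subsection*{Motivation from exponential dynamics}

Let $f_\kappa(z)=e^z+\kappa$. Schleicher and Zimmer \cite{SZ} showed that the points which tend to $\infty$ under iteration of $f_\kappa$ are arranged along curves, the \emph{dynamic rays}. A point of a ray has two coordinates. Its \emph{external address} $\s$ specifies the ray, and its \emph{potential} $t$ measures how fast the point escapes. Applying this to the singular value $\kappa$ leads to a question about the parameter plane.
($\star$) \emph{Is each pair $(\s,t)$ realized by the singular value of exactly one map $f_\kappa$?}

\subsection*{Earlier proofs}

The answer is positive, and two kinds of proof are known. (For the earlier results on bounded addresses see the historical remarks in \cite{FRS}.)

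F\"orster \cite{F} and Bogdanov \cite{B} find the map as a fixed point of a Thurston pullback on spiders with infinitely many legs. In \cite{B} this requires strict contraction in an infinite-dimensional Teichm\"uller space, control of the homotopy types of the legs, and an invariant compact set.

F\"orster and Schleicher \cite{FS}, whose proof is the closest to ours, write ($\star$) as a holomorphic equation in $\kappa$ and proceed as follows.
\begin{enumerate}
\item Show that the point with coordinates $(\s,t)$ depends holomorphically on $\kappa$ wherever it exists.
\item Bound the parameters $\kappa$ for which this point equals $\kappa$.
\item Deduce that the number of such parameters does not depend on $t$, and compute it for large $t$.
\end{enumerate}
The difficulty lies in item (2). In \cite[Proposition~3.3 and Section~4]{FS} it is handled by estimating first and second derivatives of dynamic rays and then their winding numbers. Rempe \cite[Section~5.12]{R1} uses instead the Squeezing Lemma of \cite{RS}, a theorem on the global structure of the parameter plane.

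We keep the scheme of \cite{FS}, and Sections~\ref{sec:setup} and~\ref{sec:proof} are condensed versions of their arguments for items (1) and (3). Our contribution is a one-page proof of item (2), given in Section~\ref{sec:bound}. It needs no smoothness, winding numbers or homotopy types of rays, and no information about other parameters.

\subsection*{A priori bound}

Let $D$ be the largest distance between the singular orbit and the model orbit prescribed by $(\s,t)$, and put $T=2\log D$. At potentials above $T$ the rays are within distance $1$ of their models. The remaining part of a ray, down to the point of the singular orbit, consists of $O(T)$ pieces. Each piece is an iterated preimage of an almost horizontal arc with real parts between about $T$ and $e^T$. By the Koebe theorem the two ends of such a preimage are at distance $O(T)$, \emph{however many} preimages were taken. Hence $D=O(\log^2 D)$, and $D$ is bounded.

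The distortion estimate used here is the expansion lemma of Eremenko and Lyubich \cite[Lemma~1]{EL}, applied to an iterate. Cutting rays into fundamental pieces is a standard device in landing theorems, see for instance \cite{BL}. We are not aware of an earlier use of these tools for item (2).

\subsection*{Classification Theorem}

The terms in the following statement are defined in Section~\ref{sec:prereq}.

\begin{thm}[Classification Theorem \cite{FS,F,B}]
\label{thm:main}
For every exponentially bounded external address $\s$ and every $t>t_{\s}$ there is exactly one $\kappa\in\C$ for which the singular value of $f_\kappa$ escapes on rays with external address $\s$ and potential $t$. This parameter depends continuously on $t$.

Conversely, each parameter whose singular value escapes on rays is obtained in this way from exactly one pair $(\s,t)$.
\end{thm}

Theorem~1.1 of \cite{B} is the case of addresses that are not (pre-)periodic. Like \cite{FS}, we do not need this restriction.

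\section{Prerequisites}
\label{sec:prereq}

\subsection{Rays, addresses and potentials}

Let $F(x)=e^x-1$ for $x\geq0$. For the positive numbers denoted by $t$, $u$ and $\tau$, a subscript stands for iteration: $u_n:=F^n(u)$. We use two elementary properties:
\begin{equation}
\label{eqn:F}
F(x)\geq x+x^2/2,\qquad\text{and}\qquad u_n/u'_n\to0\quad\text{if } 0<u<u'.
\end{equation}
The next two definitions follow \cite{B}.

\begin{defn}[Exponentially bounded address, $t_{\s}$]
A sequence of integers $\s=(s_0s_1s_2\dots)$ is called an \emph{external address}. It is \emph{exponentially bounded} if $s_n/u_n\to0$ for some $u>0$, and then $t_{\s}$ is the infimum of these $u$. We write
$$a_n(u):=u_n+2\pi i s_n.$$
\end{defn}

\begin{defn}[Escape on rays]
A \emph{ray tail} of $f_\kappa$ is a continuous curve $\Gamma:[0,\infty)\to\C$ such that each of the curves $f_\kappa^n\circ\Gamma$, $n\geq0$, is injective and tends to $\infty$, and $f_\kappa^n\circ\Gamma\to\infty$ uniformly as $n\to\infty$. It has \emph{address} $\s$ if, for each $n$, the curve $f_\kappa^n\circ\Gamma$ eventually stays in the strip $\abs{\Im z-2\pi s_n}<\pi$. A \emph{dynamic ray} is a maximal curve $(0,\infty)\to\C$ whose restrictions to all intervals $[x,\infty)$, $x>0$, are ray tails.

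A point $z$ \emph{escapes on rays with address $\s$} if it lies on a dynamic ray whose tails have address $\s$. It has \emph{potential} $t$ if moreover $f_\kappa^n(z)-a_n(t)\to0$.
\end{defn}

We work with ray tails that are parametrized by potential.

\begin{defn}[$(\s,t)$-tail]
Let $\s$ be exponentially bounded and $t>t_{\s}$. An \emph{$(\s,t)$-tail} of $f_\kappa$ is a continuous curve $\gamma:[t,\infty)\to\C$ whose images $\gamma_n:=f_\kappa^n\circ\gamma$ satisfy
$$\gamma_n(u)-a_n(u)\to0\quad\text{as }n+u\to\infty.$$
\end{defn}

\begin{prp}[Rays are parametrized by potential]
\label{prp:rays}
A point $z$ escapes on rays with address $\s$ if and only if $\s$ is exponentially bounded and an $(\s,t)$-tail starts at $z$ for some $t>t_{\s}$. The pair $(\s,t)$ is determined by $z$, and $t$ is the potential of $z$.
\end{prp}

This is the standard description of rays in a single dynamical plane \cite{SZ} (see also \cite{R2,FRS}), which the earlier proofs take as their starting point. As the definitions of a ray vary between these sources, we include a proof in Appendix~\ref{app:rays}.

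\subsection{Function theory}

We write $\HH_r=\{w:\Re w>r\}$, and $\Log$ is the principal logarithm. The map $f_\kappa:\C\to\C\setminus\{\kappa\}$ is a covering. Apart from Rouch\'e's theorem we need the following classical result.

\begin{thm}[Koebe one-quarter theorem]
If $\psi$ is holomorphic and injective on the disk of radius $\rho$ around $w$, then its image contains the disk of radius $\rho\abs{\psi'(w)}/4$ around $\psi(w)$.
\end{thm}

\section{Setup of the parameter equation}
\label{sec:setup}

In this section we construct $(\s,t)$-tails and see how they depend on $\kappa$. The construction is the usual one \cite{SZ,FS}.

Throughout Sections~\ref{sec:setup}--\ref{sec:proof} we fix an exponentially bounded address $\s$ and a number $\tau>t_{\s}$, and we consider only potentials greater than $\tau$. Since $s_n/\tau_n\to0$, there is a constant $C\geq100$ with
\begin{equation}
\label{eqn:C}
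2+2\pi\abs{s_n}\leq\tau_n/4+C\quad\text{for all }n\geq0.
\end{equation}
The open sets
$$V_n:=\{(\kappa,u)\in\C\times(\tau,\infty): e^{u_n}>4(\abs{\kappa}+C)\}$$
increase with $n$ and exhaust $\C\times(\tau,\infty)$.

\begin{lmm}[Shadowing of the model orbit]
\label{lmm:shadow}
For $(\kappa,u)\in V_n$ there is exactly one point $z=g_n(\kappa,u)$ such that
$$\abs{f_\kappa^k(z)-a_{n+k}(u)}\leq1\quad\text{for all }k\geq0.$$
The function $g_n$ is continuous on $V_n$ and holomorphic in $\kappa$, and $f_\kappa(g_n(\kappa,u))=g_{n+1}(\kappa,u)$. For fixed $\kappa$ we have $g_n(\kappa,u)-a_n(u)\to0$ as $n+u\to\infty$.
\end{lmm}

\begin{proof}
Let $B_m$ be the closed disk of radius $1$ around $a_m(u)$, and let $L_m(w)=\Log(w-\kappa)+2\pi is_m$. For $m\geq n$ and $w\in B_{m+1}$ we have $w-\kappa=e^{u_m}(1+\epsilon)$, where by \eqref{eqn:C}
\begin{equation}
\label{eqn:eps}
\abs{\epsilon}\leq(\abs{\kappa}+2+2\pi\abs{s_{m+1}})\,e^{-u_m}\leq1/2.
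\end{equation}
Hence $\abs{L_m(w)-a_m(u)}\leq2\abs{\epsilon}\leq1$ and $\abs{L_m'(w)}\leq1/2$. So $L_m$ is a branch of $f_\kappa^{-1}$ which contracts $B_{m+1}$ into $B_m$.

As $f_\kappa$ is injective on each $B_m$, the points $z$ in question are the common points of the nested compact sets $L_n\circ\dots\circ L_{m-1}(B_m)$, $m>n$. There is exactly one such point. It is the limit of $L_n\circ\dots\circ L_{m-1}(a_m(u))$, uniformly on $V_n$, which gives continuity and holomorphy. The functional equation follows from uniqueness. The last claim holds because the middle term of \eqref{eqn:eps} tends to $0$ as $m+u\to\infty$.
\end{proof}

Let $\Omega$ be the set of those $(\kappa,t)\in\C\times(\tau,\infty)$ for which $f_\kappa$ has an $(\s,t)$-tail. By Lemma~\ref{lmm:shadow} it contains $V_0$.

\begin{lmm}[Pullback of tails]
\label{lmm:tails}
Let $\kappa\in\C$ and $t>\tau$.
\begin{enumerate}
\item If $(\kappa,t)\in\Omega$, then the $(\s,t)$-tail $\gamma=\gamma^\kappa$ is unique, and $\gamma_n(u)=g_n(\kappa,u)$ whenever $u\geq t$ and $(\kappa,u)\in V_n$.
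\item If $(\kappa,t)\notin\Omega$, then $f_\kappa^n(\kappa)-a_{n+k}(u)\to0$ as $n\to\infty$, for some $k\geq1$ and $u\geq t$.
\item The set $\Omega$ is open, and $\gamma^\kappa(t)$ is continuous on $\Omega$ and holomorphic in $\kappa$.
\end{enumerate}
\end{lmm}

\begin{proof}
Choose $N$ with $(\kappa,t)\in V_N$, and define curves $\beta_n$ on $[t,\infty)$ as follows. For $n\geq N$ put $\beta_n=g_n(\kappa,\cdot)$. For $n=N-1,\dots,0$, as long as $\beta_{n+1}$ omits $\kappa$, let $\beta_n$ be the lift of $\beta_{n+1}$ under $f_\kappa$ that equals $g_n(\kappa,\cdot)$ on the half-line $\{u\geq t:(\kappa,u)\in V_n\}$. If we reach $\beta_0$, it is an $(\s,t)$-tail. Otherwise $\kappa=\beta_k(u)$ for some $k\geq1$ and $u\geq t$. This proves (2).

Let $\gamma$ be any $(\s,t)$-tail. For large $n$ we have $\gamma_n=\beta_n$ by the uniqueness in Lemma~\ref{lmm:shadow}. If $\gamma_{n+1}=\beta_{n+1}$, then this curve omits $\kappa$, so $\beta_n$ is defined. The difference $\gamma_n-\beta_n$ is a constant in $2\pi i\Z$ and tends to $0$ as $u\to\infty$. So $\gamma_n=\beta_n$ for all $n$, which proves (1).

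For (3), let $(\kappa,t)\in\Omega$ and take $b>t$ with $(\kappa,b)\in V_0$. The same $N$ and $b$ serve for all $(\kappa',t')$ near $(\kappa,t)$, and on $[b,\infty)$ the lifts are given by the $g_n$. It remains to take $N$ successive logarithms of $\beta_{n+1}-\kappa'$ along the compact interval $[t',b]$, with the values $g_n(\kappa',b)$ at $b$. At each step non-vanishing is an open condition, and the logarithm is again jointly continuous and holomorphic in $\kappa'$.
\end{proof}

By Proposition~\ref{prp:rays}, question ($\star$) asks for the solutions of the equation $\gamma^\kappa(t)=\kappa$. We denote the solution set by
$$Z:=\{(\kappa,t)\in\Omega:\gamma^\kappa(t)=\kappa\}.$$

\section{A priori bound}
\label{sec:bound}

In this section we show that on $Z$ the singular orbit stays within a fixed distance of the model orbit. We start with the estimate of Eremenko and Lyubich. What matters is that it depends neither on $\kappa$ nor on the number of iterates.

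\begin{lmm}[Inverse branches on a half-plane]
\label{lmm:koebe}
Let $k\geq1$, and suppose that $\HH_r$ contains none of the points $\kappa,f_\kappa(\kappa),\dots,f_\kappa^{k-1}(\kappa)$. Then every local branch $\varphi$ of $f_\kappa^{-k}$ at a point of $\HH_r$ extends to all of $\HH_r$, and
$$\abs{\varphi'(w)}\leq\frac{4}{\Re w-r}\quad\text{for }w\in\HH_r.$$
\end{lmm}

\begin{proof}
For $0\leq l<k$ a branch of $f_\kappa^{-l}$ on $\HH_r$ omits $\kappa$, because $f_\kappa^l(\kappa)\notin\HH_r$. So it can be lifted once more, and $\varphi$ extends. The function $\psi=e^\varphi=f_\kappa\circ\varphi-\kappa$ omits $0$, and it is injective since $f_\kappa^{k-1}\circ(f_\kappa\circ\varphi)=\id$. The Koebe theorem gives $(\Re w-r)\abs{\psi'(w)}/4\leq\abs{\psi(w)}$, and $\psi'/\psi=\varphi'$.
\end{proof}

\begin{thm}[A priori bound]
\label{thm:bound}
There is a constant $D_0$, depending only on $\s$ and $\tau$, such that
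$$\abs{f_\kappa^n(\kappa)-a_n(t)}\leq D_0\quad\text{for all }(\kappa,t)\in Z\text{ and }n\geq0.$$
\end{thm}

\begin{proof}
Let $\gamma=\gamma^\kappa$ and $z_n=f_\kappa^n(\kappa)=\gamma_n(t)$. The number
$$D:=\sup_{n\geq0}\abs{z_n-a_n(t)}$$
is finite, since $z_n-a_n(t)\to0$. We may assume that $D\geq C$. Then \eqref{eqn:C} gives
\begin{equation}
\label{eqn:zn}
\abs{z_n}\leq2(t_n+D)\quad\text{for all }n\geq0.
\end{equation}
Put $T:=2\log D$.

\textbf{(Step 1: potentials above $T$.)} We claim that if $j\geq0$, $u\geq t$ and $v:=u_j\geq T$, then
\begin{equation}
\label{eqn:high}
\abs{\gamma_j(u)-a_j(u)}\leq1,\qquad\text{and}\qquad\Re z_l<v-2\quad\text{for }0\leq l<j.
\end{equation}
Indeed, $e^{v/2}\geq\max\{v,D\}\geq100$, so $v+D\leq2e^{v/2}\leq e^v/50$. By \eqref{eqn:zn} the points $\kappa=z_0,z_1,\dots,z_j$ have modulus at most $2(v+D)$. Hence $4(\abs{\kappa}+C)\leq12(v+D)<e^v$. This means that $(\kappa,u)\in V_j$, and the first inequality follows from Lemma~\ref{lmm:tails}(1). The second follows from
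$$e^{\Re z_l}=\abs{z_{l+1}-z_0}\leq4(v+D)<e^{v-2}.$$

\textbf{(Step 2: one piece of a ray.)} Put $b_j:=\max\{t,F^{-j}(T)\}$, so that $b_0\geq b_1\geq\dots\geq t$. We claim that
\begin{equation}
\label{eqn:piece}
\abs{\gamma_n(b_{j-1})-\gamma_n(b_j)}\leq4T+8\quad\text{for all }j>n\geq0.
\end{equation}
We may assume that $b_{j-1}>b_j$. Then $F^j(b_{j-1})=F(T)$, and $v:=F^j(b_j)$ lies in $[T,F(T))$. By \eqref{eqn:high}, the half-plane $\HH_{v-2}$ contains $\gamma_j([b_j,\infty))$ and none of the points $z_0,\dots,z_{j-1}$. By Lemma~\ref{lmm:koebe} and uniqueness of lifts, there is a branch $\varphi$ of $f_\kappa^{-(j-n)}$ on $\HH_{v-2}$ with $\gamma_n=\varphi\circ\gamma_j$ on $[b_j,\infty)$.

Integrate $\abs{\varphi'}$ along the polygonal path with vertices
$$\gamma_j(b_j),\qquad v+2\pi is_j,\qquad F(T)+2\pi is_j,\qquad\gamma_j(b_{j-1}).$$
By \eqref{eqn:high} the first and the last segment have length at most $1$, and on them $\abs{\varphi'}\leq4$. The middle segment contributes at most
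$$\int_v^{F(T)}\frac{4\,dx}{x-v+2}\leq4T.$$
This proves \eqref{eqn:piece}.

\textbf{(Step 3: summation.)} Fix $n\geq0$. By \eqref{eqn:high}, the point $\gamma_n(b_n)$ is within distance $1$ of $a_n(b_n)=\max\{t_n,T\}+2\pi is_n$, and so within distance $1+T$ of $a_n(t)$. By \eqref{eqn:F} we have $t_j\geq j\tau^2/2$, so $b_j=t$ for all $j\geq2T/\tau^2$. Thus the sequence $\gamma_n(b_n),\gamma_n(b_{n+1}),\dots$ reaches $z_n$ in at most $1+2T/\tau^2$ steps, each of which is bounded by \eqref{eqn:piece}. Taking the supremum over $n$, we obtain
$$e^{T/2}=D\leq1+T+(1+2T/\tau^2)(4T+8).$$
The right-hand side is quadratic in $T$. Hence $T$, and with it $D$, is bounded in terms of $\tau$.
\end{proof}

\section{Proof of Classification Theorem}
\label{sec:proof}

We now count the solutions, as in \cite[Section~3]{FS}. The next lemma says that no solution is lost when $t$ varies.

\begin{lmm}[Compactness]
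\label{lmm:compact}
For every compact interval $J\subset(\tau,\infty)$ the set $Z\cap(\C\times J)$ is compact.
\end{lmm}

\begin{proof}
The set is bounded by Theorem~\ref{thm:bound} with $n=0$. Let $(\kappa,t)$ be a point of its closure. By Lemma~\ref{lmm:tails}(1), the identity $f_{\kappa'}^n(\kappa')=g_n(\kappa',t')$ holds for $(\kappa',t')\in Z\cap V_n$. For all large $n$ the point $(\kappa,t)$ lies in the open set $V_n$, so the identity holds there as well. Therefore $f_\kappa^n(\kappa)-a_n(t)\to0$.

This rules out the conclusion of Lemma~\ref{lmm:tails}(2), because $u_{n+k}-t_n\geq t_{n+1}-t_n\to\infty$ for $k\geq1$ and $u\geq t$. So $(\kappa,t)\in\Omega$, and by continuity $(\kappa,t)\in Z$.
\end{proof}

\begin{proof}[Proof of Classification Theorem~\ref{thm:main}]
For $t>\tau$ let $Z_t$ be the zero set of the holomorphic function $h_t(\kappa)=\kappa-\gamma^\kappa(t)$ on the open set $\Omega_t=\{\kappa:(\kappa,t)\in\Omega\}$. By Proposition~\ref{prp:rays}, and since $\tau>t_{\s}$ is arbitrary, existence and uniqueness amount to showing that $Z_t$ is a single point.

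The set $Z_t$ is compact by Lemma~\ref{lmm:compact}. So $h_t$ does not vanish identically on any component of $\Omega_t$, for such a component would be both open and compact. Hence $Z_t$ is finite. Let $m(t)$ be the number of zeros of $h_t$, counted with multiplicity.

\textbf{(The number of zeros is constant.)} Surround the points of $Z_t$, if there are any, by disjoint closed disks in $\Omega_t$. For $t'$ close to $t$ these disks lie in $\Omega_{t'}$ by Lemma~\ref{lmm:tails}(3), and their interiors cover $Z_{t'}$ by Lemma~\ref{lmm:compact}. On the disks $h_{t'}\to h_t$ uniformly as $t'\to t$, so Rouch\'e's theorem gives $m(t')=m(t)$ for $t'$ near $t$. Thus $m$ is constant on $(\tau,\infty)$.

\textbf{(Large potentials.)} Let $B$ be the closed disk of radius $D_0+2$ around $a_0(t)=t+2\pi is_0$. Its interior contains $Z_t$ by Theorem~\ref{thm:bound}. If $t$ is large, then $B\times\{t\}\subset V_0$, so for $\kappa\in B$
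$$\abs{h_t(\kappa)-(\kappa-a_0(t))}=\abs{g_0(\kappa,t)-a_0(t)}\leq1.$$
By Rouch\'e's theorem $m(t)=1$.

Consequently $m(t)=1$ for all $t>\tau$. The unique zero depends continuously on $t$, because its graph over every compact interval is compact. The converse statement of the theorem is Proposition~\ref{prp:rays} for $z=\kappa$.
\end{proof}

\appendix

\section{Rays and potentials}
\label{app:rays}

Here we prove Proposition~\ref{prp:rays}. The parameter $\kappa$ is fixed, and Sections~\ref{sec:bound} and~\ref{sec:proof} are not used. The argument orders the points of a ray by their speed of escape, as in \cite{SZ} and in the head-start condition of \cite{RRRS}.

\begin{lmm}[Reparametrization of ray tails]
\label{lmm:repar}
Every ray tail $\Gamma$ has an exponentially bounded address $\s$. For each $x_0>0$ the restriction $\Gamma|_{[x_0,\infty)}$ is a reparametrized $(\s,t)$-tail with $t>t_{\s}$.
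\end{lmm}

\begin{proof}
Put $w_n=f_\kappa^n\circ\Gamma$, $r_n=\Re w_n$ and $K=\abs{\kappa}+2$. Since $e^{r_n}=\abs{w_{n+1}-\kappa}$, we have $r_n(x)\to+\infty$ as $n+x\to\infty$. Choose $n_0$ such that $r_n(x)>K$ and $e^{r_n(x)}\geq10K$ whenever $n+x\geq n_0$. In this range $\Re(w_{n+1}(x)-\kappa)>2$, so by continuity in $x$ there are integers $s_n$ with
\begin{equation}
\label{eqn:log}
w_n(x)=\Log(w_{n+1}(x)-\kappa)+2\pi is_n,\qquad\abs{\Im w_n(x)-2\pi s_n}<\pi/2.
\end{equation}
Thus $\Gamma$ has address $\s$. In the next two steps $n\geq n_0$, so that on all of $[0,\infty)$
\begin{equation}
\label{eqn:mod}
e^{r_n}-K\leq\abs{r_{n+1}+2\pi is_{n+1}}\leq e^{r_n}+K.
\end{equation}

\textbf{(Potential.)} By \eqref{eqn:mod}, both $r_{n+1}+1$ and $\abs{s_{n+1}}$ are at most $F(r_n+1)$. So $F^{-n}(r_n(x)+1)$ decreases to a limit $p(x)\geq0$, and for each $u>p(x)$ we have $\abs{s_n}\leq u_n$ for large $n$. By \eqref{eqn:F}, $\s$ is exponentially bounded and $p(x)\geq t_{\s}$.

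\textbf{(Order.)} Say that $y$ \emph{leads} $x$ at time $n$ if $r_n(y)>r_n(x)+2$. In this case \eqref{eqn:mod}, used at both $x$ and $y$, gives
$$r_{n+1}(y)\geq e^{r_n(y)}-e^{r_n(x)}-2K\geq\tfrac12e^{r_n(y)}>3e^{r_n(x)}\geq r_{n+1}(x)+2.$$
So the lead persists, and $r_{m+1}(y)-1\geq F(r_m(y)-1)$ for all $m\geq n$. Hence $F^{-m}(r_m(y)-1)$ increases for $m\geq n$, and so it is at most $p(y)$. It follows that
\begin{equation}
\label{eqn:near}
\abs{r_m(y)-F^m(p(y))}\leq1\quad\text{for }m\geq n.
\end{equation}
In particular $F^n(p(y))>r_n(x)+1\geq F^n(p(x))$, that is, $p(y)>p(x)$.

For $x\neq y$ the distance $\abs{w_n(x)-w_n(y)}$ is positive, and by \eqref{eqn:log} it at least doubles at each step, while the imaginary parts differ by less than $\pi$. So exactly one of $x,y$ eventually leads the other. Both alternatives are open conditions on the connected set $\{(x,y):0\leq x<y\}$, and all large $y$ lead $0$ at time $n_0$. Therefore $y$ eventually leads $x$ whenever $y>x$, and $p$ is strictly increasing.

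\textbf{(Asymptotics.)} Let $t=p(x_0)$, so $t>p(0)\geq t_{\s}$. Since all large $y$ lead $0$ at time $n_0$, compactness gives a time $n$ at which every $y\geq x_0$ leads $0$. Then \eqref{eqn:near} holds on all of $[x_0,\infty)$. Hence $p$ tends to $\infty$. It is also continuous there, because a large iterate $F^m$ would stretch any jump of $p$ to a size greater than $2$, while $r_m$ is continuous. So $\gamma=\Gamma\circ p^{-1}$ is a continuous curve on $[t,\infty)$.

The errors $\delta_m(u)=f_\kappa^m(\gamma(u))-a_m(u)$ satisfy $\abs{\delta_m}<3$ for $m\geq n$. For large $m+u$, equation \eqref{eqn:log} reads
$$\delta_m(u)=\Log\bigl(1+(\delta_{m+1}(u)+2\pi is_{m+1}-1-\kappa)\,e^{-u_m}\bigr).$$
This shows that $\delta_m(u)\to0$ as $m+u\to\infty$, first in the range $m\geq n$, and then for $m=n-1,\dots,0$ in turn.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:rays}]
A point of a dynamic ray is a non-initial point of a ray tail, so the ``only if'' part follows from Lemma~\ref{lmm:repar}.

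Now let an $(\s,t)$-tail $\gamma$ start at $z$. By \eqref{eqn:F}, the orbits of $\gamma(u)$ and $\gamma(u')$ move apart when $u\neq u'$. Hence all $\gamma_n$ are injective, and $\gamma$ is a ray tail with address $\s$. Likewise, $t$ is the only number for which $f_\kappa^n(z)-a_n(t)\to0$.

Let $\Gamma$ be any ray tail starting at $z$, with address $\s'$ and with the function $p$ from the last proof. The orbit of $z$ shows that $p(0)\geq t$ and, by \eqref{eqn:log}, that $s'_n=s_n$ for large $n$. Take $\tau\in(t_{\s},t)$ and a constant $C$ that suits both addresses. For large $N$ the two addresses have the same function $g_N$, and $(\kappa,t)\in V_N$. Lemmas~\ref{lmm:repar} and~\ref{lmm:tails}(1) then give $f_\kappa^N(\Gamma(x))=\gamma_N(p(x))$ for $x>0$. So the injective curve $f_\kappa^N\circ\Gamma$ is a reparametrization of $\gamma_N$. By uniqueness of lifts $\Gamma$ is a reparametrization of $\gamma$, and $\s'=\s$. Thus $z$ determines $(\s,t)$.

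Finally, by Lemma~\ref{lmm:tails}(1) and (3), the $(\s,t')$-tails of $f_\kappa$ for all possible $t'$ fit together to a curve defined on an open interval containing $t$. Any curve through $z$ whose restrictions are ray tails has address $\s$ by the last paragraph, and so lies in this one by Lemma~\ref{lmm:repar}. Hence this curve is a dynamic ray, and $z$ escapes on rays with address $\s$ and potential $t$.
\end{proof}

\end{document}
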